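\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Po}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inc}{\mathrel{\bot}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the complexity dichotomy\\ for poset constraint satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $\Phi$ of quantifier-free $\leq$-formulas, Poset-SAT($\Phi$) asks whether given constraints from $\Phi$ can be satisfied in a partial order. Kompatscher and Pham proved that each of these problems is in P or NP-complete. We give a short proof of their theorem. Like the original, it takes the case of linear orders from Bodirsky and K\'ara. Apart from that it needs only Ramsey's theorem for finite sets, the definition of the random partial order, and textbook facts on Horn-SAT and 3-SAT.

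We show that, unless the problem is one about linear orders, the strict order and the incomparability relation can be added to $\Phi$ without changing the complexity. Once they are present, a single reduction from 3-SAT applies to every problem that is not of Horn type.
\end{abstract}

\section{Introduction}

Scheduling, planning and the analysis of distributed systems all raise the question whether a list of constraints on the times of events can be met. For linear time, Bodirsky and K\'ara \cite{BK} showed that every finite set of constraint types yields a problem that is in P or NP-complete. If events may be concurrent, time is better described by a partial order. Broxvall and Jonsson \cite{BJ} classified important fragments of this setting, and Kompatscher and Pham \cite{KP} then proved the dichotomy for all of the problems Poset-SAT($\Phi$).

The proof in \cite{KP} works with reducts of the random partial order. It first classifies their endomorphism monoids, building on the classification of their automorphism groups by Pach, Pinsker, Pluh\'ar, Pongr\'acz and Szab\'o \cite{PPPPS}. It then uses the Ramsey property of ordered posets to analyse canonical binary polymorphisms, with and without constants. Finally it establishes the hardness of four particular relations. Several classifications of this kind have since been shortened by Mottet and Pinsker \cite{MP-smooth}, but we know of no second proof for partial orders.

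The proof given here classifies neither groups nor monoids, and it uses no canonical functions or structural Ramsey theory. It has three steps.
\begin{enumerate}
\item Either all solutions can be collapsed to chains or antichains, so that \cite{BK} applies, or the orbits of the automorphism group of the template are primitive positive definable. This follows from one application of Ramsey's theorem to a grid.
\item In the second case, two explicit formulas with constants define a copy of the random partial order together with its ordering. Hence the strict order $<$ and the incomparability relation $\inc$ can be added to the template for free.
\item A template that contains $<$ and $\inc$ is of Horn type, or it expresses a proper disjunction $x\leq y\vee x'\leq y'$. Every such disjunction is NP-hard by the same reduction.
\end{enumerate}

Several ingredients come from earlier work. The translation to the random partial order, the two tractable Horn classes, and the idea of recovering the order on an interval between constants are from \cite{KP}; the algorithm is an instance of \cite{BCKO}. Mottet and Pinsker \cite{MP-cores} point out that a statement close to our first step follows from their theory of cores and the Ramsey property of ordered posets. Placing a poset in a grid by means of linear extensions is a standard device in the Ramsey theory of posets \cite{PTW,Fouche}, and our use of transitivity on the grid resembles the proofs of Arrow's theorem. The alternative in the third step is a form of the independence property studied in \cite{BJR,BJO}. What we believe to be new is the elementary form of the first step, the definitions in the second step that replace \cite{PPPPS}, and the uniform hardness proof.

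Section~\ref{sec:prelim} states the theorem and fixes the terminology. Sections~\ref{sec:cores}, \ref{sec:constants} and~\ref{sec:horn} carry out the three steps. Section~\ref{sec:main} combines them, and also derives the algebraic description of the border between the easy and the hard cases.

\section{Preliminaries}\label{sec:prelim}

In a partial order we write $x<y$ for $x\leq y\wedge x\neq y$, and $x\inc y$ if $x$ and $y$ are incomparable. The \emph{position} of $x$ relative to $y$ is the one among $<$, $=$, $>$, $\inc$ that holds. The \emph{order type} of a tuple $\bar a$ is the set $\{(i,j):a_i\leq a_j\}$. A single point counts both as a chain and as an antichain. Maps act on tuples componentwise, and $[n]=\{1,\dots,n\}$.

\subsection{The problem Poset-SAT($\Phi$)}

Fix a finite set $\Phi$ of quantifier-free formulas in the language $\{\leq\}$.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
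\textbf{Poset-SAT($\Phi$)}\\
\textsc{Instance}: Finitely many constraints $\phi(v_1,\dots,v_k)$, where $\phi\in\Phi$ and the $v_i$ are variables.\\
\textsc{Question}: Can the variables be given values in some partial order so that all constraints hold?}}

\medskip\noindent
The order type of a solution is a certificate, so the problem is in NP. Our aim is the following theorem.

\begin{theorem}[Kompatscher, Pham \cite{KP}]\label{thm:main}
For every finite set $\Phi$ of quantifier-free $\leq$-formulas, \textup{Poset-SAT($\Phi$)} is in \textup{P} or \textup{NP}-complete.
\end{theorem}

\subsection{Translation into a CSP}

For a structure $\Gamma$ with finitely many relations, $\CSP(\Gamma)$ asks whether a given conjunction of atomic formulas is satisfiable in $\Gamma$.

The \emph{random partial order} $\Po=(P;\leq)$ is the unique countable poset with the \emph{extension property}: every finite poset that extends a finite subposet $A$ of $\Po$ embeds into $\Po$ by a map fixing $A$ pointwise. Every countable poset embeds into $\Po$. Moreover $\Po$ is \emph{homogeneous}: tuples of the same order type lie in the same orbit of $\Aut(\Po)$. See \cite{Hodges} for these facts.

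By a \emph{reduct} we mean a structure on $P$ with finitely many relations, each defined by a quantifier-free formula in $\Po$. Since $\Po$ contains all finite posets, Poset-SAT($\Phi$) is $\CSP(\Gamma)$ for the reduct $\Gamma$ defined by $\Phi$. From now on $\Gamma$ always denotes a reduct.

We use the following result as a black box, as is done in \cite{KP}.

\begin{theorem}[Bodirsky, K\'ara \cite{BK}]\label{thm:temporal}
Let $\Delta$ be a structure on $\Q$ with finitely many relations, each first-order definable in $(\Q;<)$. Then $\CSP(\Delta)$ is in \textup{P} or \textup{NP}-complete.
\end{theorem}

These problems are called \emph{temporal} CSPs. They form a special case of Theorem~\ref{thm:main}, namely the case where each formula of $\Phi$ requires its arguments to be pairwise comparable.

\subsection{Primitive positive definability}

A relation is \emph{pp-definable} in $\Gamma$ if it can be defined from the relations of $\Gamma$ and equality by conjunction and existential quantification. Adding finitely many such relations to $\Gamma$ changes $\CSP(\Gamma)$ only up to polynomial-time equivalence, since we can substitute their definitions.

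An \emph{endomorphism} of $\Gamma$ is a map $P\to P$ that preserves its relations. It then preserves all pp-definable relations. We write $\bar a\to\bar b$ if some endomorphism maps $\bar a$ to $\bar b$. This relation is transitive, and it holds between tuples of the same order type, because $\Aut(\Po)\subseteq\Aut(\Gamma)$. The next lemma is standard (cf.\ \cite{Bodirsky}).

\begin{lemma}\label{lem:orbits}
If $\to$ is symmetric, then every orbit of $\Aut(\Gamma)$ on tuples is pp-definable in $\Gamma$.
\end{lemma}

\begin{proof}
Whether a tuple lies in a pp-definable relation depends only on its order type. So there are finitely many such relations of each arity, and every tuple $\bar a$ lies in a smallest one, $\langle\bar a\rangle$.

Let $\bar b\in\langle\bar a\rangle$ and $a'\in P$. Dropping the last coordinate of $\langle\bar a,a'\rangle$ gives a pp-definable relation that contains $\bar a$, and hence $\bar b$. So $(\bar b,b')\in\langle\bar a,a'\rangle$ for some $b'$. Repeating this along an enumeration of $P$ produces an endomorphism that maps $\bar a$ to $\bar b$. Thus $\langle\bar a\rangle=\{\bar b:\bar a\to\bar b\}$. If $\to$ is symmetric, the same extension step can be made back and forth, which produces an automorphism. Then $\langle\bar a\rangle$ is the orbit of $\bar a$.
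\end{proof}

A reduct for which $\to$ is symmetric is called a \emph{model-complete core}.

\section{Flat reducts and model-complete cores}\label{sec:cores}

\begin{definition}
The reduct $\Gamma$ is \emph{flat} if every finite subset of $P$ is mapped onto a chain or an antichain by some endomorphism of $\Gamma$.
\end{definition}

\begin{lemma}\label{lem:flat}
If $\Gamma$ is flat, then $\CSP(\Gamma)$ is a temporal CSP.
\end{lemma}

\begin{proof}
Either all finite sets can be mapped onto chains, or all can be mapped onto antichains; otherwise the union of two counterexamples would contradict flatness. In the first case an instance is satisfiable if and only if it is satisfiable in $(\Q;\leq)$. In the second case it is satisfiable if and only if it is satisfiable in $\Q$ with $\leq$ read as equality.
\end{proof}

We are going to show that all other reducts are model-complete cores. The reason is the following fact about arbitrary maps.

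\begin{lemma}\label{lem:grid}
For every $n\geq3$ there is a finite set $B\subseteq P$ such that every map $e\colon B\to P$ has one of the following properties.
\begin{enumerate}
\item[(a)] Every $n$-element poset has a copy in $e(B)$.
\item[(b)] Every $n$-element poset has a copy in $B$ that $e$ maps onto a chain or an antichain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=2n$, and let $B$ be a copy of the grid $[N]^d$ with the componentwise order, for $N$ large in terms of $n$. Call $x,y\in B$ \emph{apart} if they differ in every coordinate, and put $D(x,y)=\{i:x_i<y_i\}$.

Given numbers $t_1<\dots<t_{2d}$ in $[N]$ and a set $S\subseteq[d]$, the box $\prod_i\{t_{2i-1},t_{2i}\}$ contains exactly one apart pair $(x,y)$ with $D(x,y)=S$. Colour $\{t_1,\dots,t_{2d}\}$ by the family of those $S$ for which this pair satisfies $e(x)\leq e(y)$. By Ramsey's theorem there is a set of $dn$ numbers all of whose $2d$-element subsets have the same colour $\F$. Cut it into consecutive blocks $H_1<\dots<H_d$ of size $n$, and let $H=\prod_iH_i$. For apart $x,y\in H$ we then have
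\[ e(x)\leq e(y)\iff D(x,y)\in\F. \]

Let $S,T\in\F$ and $S\cap T\subseteq U\subseteq S\cup T$. There are pairwise apart $x,y,z\in H$ with $D(x,y)=S$, $D(y,z)=T$ and $D(x,z)=U$, because in no coordinate do the three required inequalities form a cycle. Then $e(x)\leq e(y)\leq e(z)$, so $U\in\F$. Consequently $\F$ is empty, or it consists of all sets between $\bigcap\F$ and $\bigcup\F$. In the first case let $I=\emptyset$. In the second case let $I=I^+\cup I^-$, where $I^+=\bigcap\F$ and $I^-=[d]\setminus\bigcup\F$, so that for apart $x,y\in H$
\begin{equation}\label{eq:grid}
e(x)\leq e(y)\iff x_i<y_i\text{ for all }i\in I^+\text{ and }x_i>y_i\text{ for all }i\in I^-.
\end{equation}
In both cases, whether $e(x)\leq e(y)$ depends only on $D(x,y)\cap I$.

Now let $A$ be an $n$-element poset. Its order is the intersection of $n$ linear extensions: for each $v\in A$, take one in which only the elements below $v$ precede $v$. Any linear orders $L_1,\dots,L_d$ on $A$ define a map $\iota\colon A\to H$, whose $i$-th coordinate is the isomorphism $(A;L_i)\to(H_i;<)$. It sends distinct elements to apart points.

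Suppose that $|I|\geq n$. Choose the orders so that the $L_i$ with $i\in I^+$ and the reverses of the $L_i$ with $i\in I^-$ intersect in the order of $A$. By \eqref{eq:grid}, $e\circ\iota$ is an embedding. So (a) holds.

Suppose that $|I|<n$. Then more than $n$ coordinates lie outside $I$. In these, choose linear extensions that intersect in the order of $A$. In all coordinates of $I$, use one and the same linear extension $L$. Then $\iota$ is an embedding. If $v$ precedes $w$ in $L$, then $D(\iota v,\iota w)\cap I=I$ and $D(\iota w,\iota v)\cap I=\emptyset$. Hence the position of $e(\iota v)$ relative to $e(\iota w)$ is the same for all such pairs, and $e(\iota A)$ is a chain or an antichain. So (b) holds.
\end{proof}

\begin{proposition}\label{prop:core}
If $\Gamma$ is not flat, then $\to$ is symmetric.
\end{proposition}

\begin{proof}
Suppose that $\bar a\to\bar b$ and $\bar b\not\to\bar a$ for some $\bar a,\bar b\in P^k$. Take a finite set $A$ that no endomorphism maps onto a chain or an antichain. By enlarging $A$ we can assume that $n=|A|\geq\max(3,k)$. Let $B$ be as in Lemma~\ref{lem:grid}. Choose an endomorphism $e$ that maximises the number of tuples $\bar t\in B^k$ with $e(\bar t)\not\to\bar a$.

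By homogeneity and the choice of $A$, property (b) fails for $e$. So (a) holds, and for some $\bar s\in B^k$ the tuple $e(\bar s)$ has the order type of $\bar a$. Then $e(\bar s)\to\bar a$, and some endomorphism $f$ maps $e(\bar s)$ to $\bar b$. Every tuple counted for $e$ is also counted for $f\circ e$, by the transitivity of $\to$. But $\bar s$ is counted for $f\circ e$ and not for $e$, a contradiction.
\end{proof}

\section{Defining $<$ and $\inc$ with constants}\label{sec:constants}

Throughout this section $\Gamma$ is not flat, and $G=\Aut(\Gamma)$. For a finite set $C\subseteq P$, let $G_C$ be the pointwise stabiliser of $C$ in $G$. A relation is \emph{$C$-invariant} if $G_C$ preserves it. Any relation that is first-order defined from $C$-invariant relations and elements of $C$ is again $C$-invariant.

Call two points of $P\setminus C$ equivalent if they have the same position relative to each element of $C$. The equivalence classes are the \emph{cells over $C$}. For $p<q$ we write $\mathopen]p,q\mathclose[=\{z:p<z<q\}$.

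\begin{observation}\label{obs:cells}
Let $X$ be a cell over $C$.
\begin{enumerate}
\item $X$ is isomorphic to $\Po$. Indeed, replacing one point of a poset by an arbitrary poset gives a poset, so $X$ inherits the extension property.
\item If $p<q$ lie in $X$, then $\mathopen]p,q\mathclose[$ is contained in $X$ and is a cell over $C\cup\{p,q\}$. This follows from transitivity.
\item Let $S$ be a binary $C$-invariant relation and fix $y\in P$. For $x\in X$, the truth values of $S(x,y)$ and $S(y,x)$ depend only on the position of $x$ relative to $y$. This follows from homogeneity.
\end{enumerate}
\end{observation}

We first find an invariant relation that looks like the order on one cell. Afterwards we shrink the cell until it is itself invariant.

\begin{lemma}\label{lem:trace}
There are a finite set $C$, a cell $X$ over $C$, and a binary $C$-invariant relation $E$ that agrees with $\leq$ on $X$.
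\end{lemma}

\begin{proof}
Take a finite subposet of $\Po$ that no element of $G$ maps onto an antichain. Delete covering pairs from its order, one at a time, until an antichain remains. Each stage is a partial order and can be realised by a tuple of distinct elements of $P$. The first and the last tuple lie in different $G$-orbits, and hence so do two consecutive ones. By homogeneity we can assume that these two agree outside the deleted pair.

This gives a finite set $C_0$, cells $X_0$ and $Y$ over $C_0$ (possibly equal), and points $a,a'\in X_0$ and $b,b'\in Y$ such that $a<b$, $a'\inc b'$, and the $G_{C_0}$-orbit $S$ of $(a,b)$ does not contain $(a',b')$. By homogeneity, all $x\in X_0$ and $y\in Y$ satisfy
\begin{equation}\label{eq:S}
x<y\ \Rightarrow\ S(x,y)\qquad\text{and}\qquad x\inc y\ \Rightarrow\ \neg S(x,y).
\end{equation}
Pick $p<q$ in $X_0$. Let $C=C_0\cup\{p,q\}$ and $X=\mathopen]p,q\mathclose[$, and define the $C$-invariant relation
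\[ E(x,x')\ :\Longleftrightarrow\ \neg\exists y\,\bigl(S(p,y)\wedge\neg S(x,y)\wedge S(x',y)\wedge\neg S(q,y)\bigr). \]
Let $x,x'\in X$. If $x=x'$, then $E(x,x')$ is clear.

Suppose that $x<x'$. If there were a point $y$ as in the formula, then by Observation~\ref{obs:cells}(3) the position relative to $y$ would change three times along the chain $p<x<x'<q$. But along a chain it changes at most twice: first come the points below $y$, then either $y$ itself or points incomparable to $y$, and then the points above $y$. So $E(x,x')$ holds.

Suppose that $x\not\leq x'$. Add to $C_0\cup\{p,x,x',q\}$ a new point $y$ that relates to $C_0$ as the points of $Y$ do, lies above $p$ and $x'$, and is incomparable to $x$ and $q$. We check transitivity on the triples that contain $y$. A triple with at most one of $p,x,x',q$ has a copy in $C_0\cup\{a,b\}$ or in $C_0\cup\{a',b'\}$. A triple with two of them is transitive because $\{p,x'\}$ is downward closed in $\{p,x,x',q\}$. So the extension property provides such a point $y\in Y$. By \eqref{eq:S} it shows that $E(x,x')$ fails.
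\end{proof}

\begin{lemma}\label{lem:cell}
There are a finite set $C'$ and a cell $Z$ over $C'$ such that both $Z$ and the restriction of $\leq$ to $Z$ are $C'$-invariant.
\end{lemma}

\begin{proof}
Let $C$, $X$ and $E$ be as in Lemma~\ref{lem:trace}. Pick $l,u,w\in X$ with $l<u$, $w\inc l$ and $w\inc u$. Let $C'=C\cup\{l,u,w\}$ and $Z=\mathopen]l,u\mathclose[$. The points $l$ and $u$ lie in the same cell over $C\cup\{w\}$, so $Z\subseteq X$ is a cell over $C'$. We claim that $Z$ is defined by
\[ \bigl(E(l,z)\wedge\neg E(z,l)\bigr)\ \wedge\ \bigl(\neg E(u,z)\wedge E(z,u)\bigr)\ \wedge\ \bigl(\neg E(w,z)\wedge\neg E(z,w)\bigr). \]
For $z\in X$ the formula says that $l<z<u$ and $z\inc w$, which is equivalent to $z\in Z$. Suppose that some $z\notin X$ satisfies it. By Observation~\ref{obs:cells}(3), the points $l,u,w$ have three different positions relative to $z$, and none of them equals $z$. So one of them is below $z$ and another is above $z$. Then $z\in X$ by Observation~\ref{obs:cells}(2), a contradiction.

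Hence $Z$ is $C'$-invariant, and so is $E\cap Z^2$, which is the order on $Z$.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $\Gamma$ is not flat, then $\CSP(\Gamma,<,\inc)$ reduces to $\CSP(\Gamma)$ in polynomial time.
\end{proposition}

\begin{proof}
Let $C'$ and $Z$ be as in Lemma~\ref{lem:cell}, and let $\bar c$ enumerate $C'$. For each $\rho\in\{=,<,\inc\}$ pick $z,z'\in Z$ with $z\mathrel\rho z'$, and let $O_\rho$ be the $G$-orbit of $(\bar c,z,z')$. It is pp-definable in $\Gamma$ by Proposition~\ref{prop:core} and Lemma~\ref{lem:orbits}. We have
\begin{equation}\label{eq:O}
O_\rho(\bar c,x,y)\iff x,y\in Z\text{ and }x\mathrel\rho y,
\end{equation}
from left to right by Lemma~\ref{lem:cell}, and from right to left by homogeneity.

Given an instance of $\CSP(\Gamma,<,\inc)$, introduce one tuple $\bar s$ of new variables. Add the constraint $O_=(\bar s,v,v)$ for every old variable $v$. Replace every constraint $v<v'$ by $O_<(\bar s,v,v')$, and every constraint $v\inc v'$ by $O_{\inc}(\bar s,v,v')$.

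A solution of the old instance can be copied into $Z$, and with $\bar s=\bar c$ it solves the new instance. Conversely, in a solution of the new instance the value of $\bar s$ lies in the $G$-orbit of $\bar c$. After applying an element of $G$ we can assume that it equals $\bar c$. By \eqref{eq:O} we then have a solution of the old instance.
\end{proof}

\section{Reducts that contain $<$ and $\inc$}\label{sec:horn}

As in \cite{KP}, fix injections $e_\leq,e_<\colon P^2\to P$ such that
\begin{align*}
e_\leq(x,y)\leq e_\leq(x',y')&\iff x\leq x'\text{ and }y\leq y',\\
e_<(x,y)<e_<(x',y')&\iff x<x'\text{ and }y<y'.
\end{align*}
They exist because every countable poset embeds into $\Po$. Such a map $e$ \emph{preserves} $\Gamma$ if $e(\bar a,\bar b)\in R$ for every relation $R$ of $\Gamma$ and all $\bar a,\bar b\in R$.

\subsection{The two Horn classes}

\begin{lemma}\label{lem:horn}
If $e_\leq$ or $e_<$ preserves $\Gamma$, then $\CSP(\Gamma)$ is in \textup{P}.
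\end{lemma}

\begin{proof}
Suppose that $e_\leq$ preserves $\Gamma$. Describe the order type of a solution by Boolean variables $[v\leq w]$, one for each pair of variables of the instance. A truth assignment describes an order type if and only if it is reflexive and transitive, and these are Horn conditions. A constraint $R(v_1,\dots,v_k)$ becomes a Boolean relation on the variables $[v_i\leq v_j]$. Preservation by $e_\leq$ says that this relation is closed under componentwise conjunction. It is therefore defined by Horn clauses, which depend only on $R$. So the problem reduces to Horn-SAT.

For $e_<$ we argue in the same way with Boolean variables $[v<w]$ and $[v=w]$. The Horn conditions now say that $=$ is an equivalence relation and that $<$ is irreflexive, transitive and compatible with $=$.
\end{proof}

\subsection{Switches}

For the rest of this section let $\Gamma$ contain $<$ and $\inc$. Then $\not\leq$ is pp-definable, since the extension property gives
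\[ x\not\leq y\iff\exists z\,(y<z\wedge x\inc z). \]

\begin{definition}
A relation $R\subseteq P^4$ is a \emph{switch} if every $(x,y,x',y')\in R$ satisfies $x\leq y\vee x'\leq y'$, but neither of the two disjuncts holds throughout $R$.
\end{definition}

\begin{example}
The relation $\mathrm{Low}(x,y,z)$ of \cite{KP} says that $x$ is below one of $y,z$ and that the other two pairs are incomparable. It gives the switch $\{(x,y,x,z):\mathrm{Low}(x,y,z)\}$. In particular, the two pairs of a switch may overlap.
\end{example}

\begin{lemma}\label{lem:noswitch}
If no switch is pp-definable in $\Gamma$, then $e_\leq$ or $e_<$ preserves $\Gamma$.
\end{lemma}

\begin{proof}
Let $R$ be a non-empty pp-definable relation. We claim that it contains a \emph{generic} tuple, that is, a tuple $\bar t$ such that $t_i\leq t_j$ only if $x_i\leq x_j$ for all $\bar x\in R$. Otherwise, consider the conditions $x_i\not\leq x_j$ that are individually satisfiable in $R$, and take a minimal set of them that is not jointly satisfiable in $R$. It has at least two members, say $x_i\not\leq x_j$ and $x_{i'}\not\leq x_{j'}$. Impose its other members on $R$ and project to $(x_i,x_j,x_{i'},x_{j'})$. By minimality the result is a pp-definable switch, a contradiction.

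Now let $R$ be a relation of $\Gamma$, and let $\bar a,\bar b\in R$.

Suppose that $\leq$ is pp-definable in $\Gamma$. Let $R'$ arise from $R$ by imposing all conditions $x_i\leq x_j$ that hold in both $\bar a$ and $\bar b$. Then $\bar a,\bar b\in R'$, so a generic tuple of $R'$ satisfies exactly these inequalities. It therefore has the order type of $e_\leq(\bar a,\bar b)$, and $e_\leq(\bar a,\bar b)\in R$.

Suppose that $\leq$ is not pp-definable in $\Gamma$. Let $R'$ arise from $R$ by imposing all conditions $x_i<x_j$ and $x_i=x_j$ that hold in both $\bar a$ and $\bar b$, and let $\bar t\in R'$ be generic. If $t_i\leq t_j$, then the projection of $R'$ to $(x_i,x_j)$ is a non-empty pp-definable relation contained in $\leq$. It is not $\leq$, so it is $<$ or $=$, and $\bar a,\bar b,\bar t$ all have the same position at $(i,j)$. Hence $\bar t$ satisfies exactly the imposed conditions $x_i<x_j$ and $x_i=x_j$. It therefore has the order type of $e_<(\bar a,\bar b)$, and $e_<(\bar a,\bar b)\in R$.
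\end{proof}

\subsection{The NP-hardness of switches}

A switch will represent a Boolean variable, and a clause will be represented by a chain that is not allowed to close. We have no control over the other comparabilities inside a switch. We therefore first spread out the Boolean formula, so that they cannot create unwanted chains.

\begin{lemma}\label{lem:hard}
If a switch $R$ is pp-definable in $\Gamma$, then $\CSP(\Gamma)$ is \textup{NP}-hard.
\end{lemma}

\begin{proof}
We reduce from 3-SAT. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the seven clauses
\[ q_1\vee q_2\vee q_3,\qquad \neg q_i\vee r_i,\qquad \ell_i\vee\neg r_i\qquad(i=1,2,3), \]
with six new variables for each old clause. An assignment satisfies the old formula if and only if it extends to one that satisfies the new formula $\psi$.

Read the clauses of $\psi$ from left to right, and draw an arc between the variables of any two consecutive literals. Each old clause contributes the arcs $q_1\to q_2\to q_3$ and $q_i\to r_i$, and an arc from the variable of $\ell_i$ to $r_i$. The old variables are sources and the $r_i$ are sinks. Hence:
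\begin{quote}
$(*)$\quad The digraph is acyclic, and the arcs of each clause of $\psi$ form the only directed path from its first variable to its last.
\end{quote}

We build an instance of $\CSP(\Gamma,R,\not\leq)$ with two variables $x_\ell,y_\ell$ for each literal $\ell$. For each Boolean variable $p$ we impose
\[ R(x_p,y_p,x_{\neg p},y_{\neg p}), \]
and call these four variables the \emph{block} of $p$. For each clause $\ell_1\vee\dots\vee\ell_k$ of $\psi$ we impose
\[ y_{\ell_1}<x_{\ell_2},\quad\dots,\quad y_{\ell_{k-1}}<x_{\ell_k}\qquad\text{and}\qquad x_{\ell_1}\not\leq y_{\ell_k}. \]
The strict inequalities are called \emph{links}. They correspond one-to-one to the arcs. Call a literal $\ell$ \emph{open} under an assignment if $x_\ell\not\leq y_\ell$.

Suppose that the instance has a solution. Since $R$ is a switch, $p$ and $\neg p$ are never both open. Every clause contains an open literal, since otherwise $x_{\ell_1}\leq y_{\ell_1}<x_{\ell_2}\leq\dots\leq y_{\ell_k}$. So making all open literals true satisfies $\psi$.

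Conversely, fix a satisfying assignment of $\psi$. For the block of each $p$, choose a tuple of $R$ in which the true one of $p$ and $\neg p$ is open. Take disjoint copies of the posets formed by these tuples, add the links, and form the transitive closure. By $(*)$, a path that leaves a block never returns to it. So we obtain a partial order in which every block keeps its order type and every link is strict.

Suppose that $x_{\ell_1}\leq y_{\ell_k}$ in this order for some clause $\ell_1\vee\dots\vee\ell_k$. By $(*)$, a path from $x_{\ell_1}$ to $y_{\ell_k}$ uses exactly the links of this clause. So for each $j$ it passes from $x_{\ell_j}$ to $y_{\ell_j}$ inside one block. Then no $\ell_j$ is open, although one of them is true, a contradiction. Hence all constraints hold, and embedding the order into $\Po$ gives a solution.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The complexity dichotomy}

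\begin{theorem}\label{thm:class}
Let $\Gamma$ be a reduct of $\Po$.
\begin{enumerate}
\item If $\Gamma$ is flat, then $\CSP(\Gamma)$ is a temporal CSP.
\item If $e_\leq$ or $e_<$ preserves $\Gamma$, then $\CSP(\Gamma)$ is in \textup{P}.
\item In all other cases $\CSP(\Gamma)$ is \textup{NP}-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two items are Lemmas~\ref{lem:flat} and~\ref{lem:horn}. In the remaining case, neither $e_\leq$ nor $e_<$ preserves $(\Gamma,<,\inc)$. By Lemma~\ref{lem:noswitch} this structure pp-defines a switch, so its CSP is NP-hard by Lemma~\ref{lem:hard}. By Proposition~\ref{prop:reduction}, $\CSP(\Gamma)$ is NP-hard as well.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:class} and~\ref{thm:temporal}. \hfill$\square$

\subsection{The algebraic dichotomy}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that our argument also yields the algebraic border found in \cite{KP} for the reducts that are not flat; the flat ones belong to the temporal theory. We do not recover the list of endomorphism monoids given in \cite{KP}, which the proof was designed to avoid.

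We use the terminology of \cite{BP,BKOPP}. A \emph{pseudo-Siggers polymorphism} is an operation $s$ that preserves the structure and satisfies $\alpha s(x,y,x,z,y,z)=\beta s(y,x,z,x,z,y)$ for some endomorphisms $\alpha,\beta$. Let $\mathbb B$ be the structure on $\{0,1\}$ whose relations are the eight kinds of 3-clauses. Two general results apply to every $\omega$-categorical model-complete core $\Delta$ with $2^{O(k^2)}$ orbits of $k$-tuples.
\begin{itemize}
\item If $\Delta$ pp-interprets a structure that is homomorphically equivalent to $\mathbb B$, then an expansion of $\Delta$ by finitely many constants pp-interprets all finite structures \cite{BKOPP}.
\item Such an expansion exists if and only if $\Delta$ has no pseudo-Siggers polymorphism \cite{BP}.
\end{itemize}

\begin{corollary}
Let $\Gamma$ be a reduct of $\Po$ that is not flat. If $e_\leq$ or $e_<$ preserves $\Gamma$, then $\Gamma$ has a pseudo-Siggers polymorphism. Otherwise it has none, and an expansion of $\Gamma$ by finitely many constants pp-interprets all finite structures.
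\end{corollary}

\begin{proof}
Let $e\in\{e_\leq,e_<\}$ preserve $\Gamma$. The map $e(x,y)\mapsto e(y,x)$ is an isomorphism between subposets of $\Po$. Amalgamate two copies of $\Po$ along it, and embed the result into $\Po$. This gives self-embeddings $\alpha,\beta$ of $\Po$ with $\alpha e(x,y)=\beta e(y,x)$, so we can take $s(x_1,\dots,x_6)=e(x_1,x_2)$.

In the other case, take $\bar c$ and $Z$ from Proposition~\ref{prop:reduction}. Both $\Gamma$ and $(\Gamma,\bar c)$ are model-complete cores. By \eqref{eq:O} and Observation~\ref{obs:cells}(1), the structure $(\Gamma,\bar c)$ pp-defines a copy of $(\Gamma,<,\inc)$ on $Z$. By Lemma~\ref{lem:noswitch}, this copy pp-defines a switch $R$.

For each kind of 3-clause, define a ternary relation on the set $R$ as follows. Take the constraints that Lemma~\ref{lem:hard} builds for the seven clauses replacing it, and existentially quantify the blocks of the $q_i$ and $r_i$. By the first direction of that proof, the truth value of $x\not\leq y$ on $(x,y,x',y')\in R$ is a homomorphism from the resulting structure to $\mathbb B$. For a homomorphism back, apply the second direction to the set of all 3-clauses in two variables $p_0,p_1$ that are true under $p_0=0$, $p_1=1$, and send $i$ to the block of $p_i$. The two general results finish the proof.
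\end{proof}

\end{document}
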